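\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}

\title{Binary Complete Complementary Codes\\ of Every Sufficiently Large Even Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The para-unitary (PU) construction of Wang, Ma, Gong and Xue gives $q$-ary
complete complementary codes (CCCs) of size $N$, provided that a Butson-type
Hadamard matrix of order $N$ exists. We remove this hypothesis for all even $q$
and all sufficiently large even $N$, by proving that a binary CCC exists for
every sufficiently large even size. This includes the sizes $N\equiv2\pmod4$,
for which there is no real Hadamard matrix. For every alphabet whose size is a
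power of $2$, the possible sizes of a CCC are thereby determined up to finitely
many exceptions. The main ingredient is a family of real PU matrices of small
order, congruent to $2$ modulo $4$, whose weight is divisible by a prescribed
prime. They are built from sums of three squares and from weighing matrices of
odd order.
\end{abstract}

\section{Introduction}

Tseng and Liu \cite{TL} extended Golay pairs to \emph{complementary sequence
sets} (CSSs), and asked for constructions with a prescribed number of sequences
and a prescribed length. A \emph{complete complementary code} (CCC) of size $N$
\cite{SH} consists of $N$ mutually orthogonal CSSs with $N$ sequences each.
This paper asks which sizes $N$ are possible over a fixed alphabet.

The main theorem of Wang, Ma, Gong and Xue \cite[Theorem 5]{WMGX} extracts
$q$-ary CCCs of size $N$ from the seed \emph{para-unitary} (PU) matrices
\begin{equation}\label{seed}
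H^{\{0\}}D(z_0)H^{\{1\}}\cdots D(z_{m-1})H^{\{m\}},
\qquad D(z)=\diag(1,z,\dots,z^{N-1}).
\end{equation}
Here the $H^{\{k\}}$ are Hadamard matrices of order $N$ over the $q$th roots of
unity, so the theorem applies only when such a matrix exists. Related
constructions give further functions and lengths \cite{HSH,WG,KMP,SLML,PK}; see
\cite{PK} for a recent comparison. In all published constructions known to us,
however, the size of a binary CCC is the order of a real Hadamard matrix.
Covering all multiples of $4$ in this way would require the Hadamard conjecture
(see \cite{Survey}), while the asymptotic existence theorems
\cite{Craigen,DJ,Young} concern orders divisible by a high power of $2$.

For $N\equiv2\pmod4$ and $N>2$ there is no real Hadamard matrix, and there is a
further obstacle peculiar to the binary alphabet. Summing each sequence in a
binary CCC of size $N$ and length $L$ gives an integer matrix $M$ with
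$MM^T=NL\cdot I$. Hence $NL$ is a sum of two squares \cite{GS}, and every prime
$p\equiv3\pmod4$ that divides $N$ to an odd power must divide $L$. Such a prime
never divides the length of a binary Golay pair \cite{EKS}.

The contributions of this paper are as follows.
\begin{enumerate}
\item \textbf{A binary CCC of size $N$ exists for every sufficiently large even
$N$} (Theorem \ref{main} in Section 5). Evenness is necessary whenever $q$ is a
power of $2$. These codes can replace the Hadamard matrices in \eqref{seed}
(Corollary \ref{cor-seed}).
\item We give an explicit binary CCC of size $18$ and length $2$
(Lemma \ref{eighteen} in Section 2).
\item For every odd prime $p$ we construct real PU matrices of order $p^{o(1)}$,
congruent to $2$ modulo $4$, that supply the factor $p$
(Theorems \ref{gadget} and \ref{prime} in Section 4). This step overcomes the
obstacle above.
\end{enumerate}
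The threshold in the main theorem is not computed, and the lengths are very
large. We do not settle all small even sizes.

Several tools are classical. The matrices of order $9$ in Lemma \ref{eighteen}
are of the kind used by Turyn \cite{Turyn}. Joining disjoint symmetric supports
by a $2\times2$ array, as in Lemma \ref{rules}, follows Craigen \cite{Craigen}.
Working with arrays and projecting them to sequences at the end follows
\cite{FJP,WMGX}.

Section 2 sets up the notation and the basic operations. Section 3 develops a
method for filling regions of $\Z^d$ with the exponents of PU matrices.
Section 4 treats a prescribed prime, Section 5 proves the main theorem, and
Section 6 lists open problems.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $[x]=\{0,\dots,x-1\}$. A \emph{box} is a translate of
$[x_1]\times\dots\times[x_d]$, and the $x_i$ are its \emph{sides}. A
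\emph{cube} is a box $[2]^s$ with $s\ge0$. Coordinates are reordered freely.
\item A \emph{reflection} of $\Z^d$ is a map $\iota(x)=c-x$ with $c\in\Z^d$.
\item $f=x^{o(1)}$ means that $f\le C_\varepsilon x^\varepsilon$ for every
$\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$.
\item $H_2$ and $H_4$ are the Walsh matrices of orders $2$ and $4$.
\end{itemize}

\subsection{Desired and Spread PU Matrices}

Matrix entries are Laurent polynomials with real coefficients in finitely many
variables. Put $A^*(z)=A(z^{-1})^T$. A square matrix $A$ is \emph{PU of weight}
$e>0$ if $AA^*=eI$, and then also $A^*A=eI$. A \emph{weighing matrix} is a
constant PU matrix with entries in $\{0,\pm1\}$.

\begin{definition}
Let $A$ be a PU matrix of order $n$ whose coefficients lie in $\{0,\pm1\}$.
\begin{itemize}
\item[(1)] $A$ is \emph{desired with support $S$} if the set of exponents of
every entry is $S$. Its weight is then $n|S|$.
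\item[(2)] $A$ is \emph{spread with footprint $F$} if no exponent occurs in two
different entries and $F$ is the set of all exponents. Its weight is then
$|F|/n$.
\end{itemize}
\end{definition}

A binary CCC of size $N$ and length $L$ is the same thing as a desired matrix of
order $N$ with support $[L]$: the identity $AA^*=NL\cdot I$ lists exactly the
required aperiodic correlations \cite[Section 2]{WMGX}.

The PU property is preserved by products, by direct sums of matrices of equal
weight, by multiplying rows or columns by monomials, and by substituting
monomials for variables. So a support or footprint may be replaced by its image
under any integral affine map that is injective on it. In particular, two sides
$[x]\times[y]$ can be \emph{merged} into $[xy]$ by $(i,j)\mapsto i+xj$. Thus any
desired matrix whose support is a box gives a binary CCC.

\subsection{Basic Operations}

\begin{lemma}\label{basic}
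Let $M$ be desired of order $n$ with support $S$.
\begin{itemize}
\item[(1)] Let $A$ be spread with footprint $F$ and order divisible by $n$, and
let $Q$ be a box with $n$ points. There is a spread matrix of the same order as
$A$ with footprint $F\times S\times Q$.
\item[(2)] Let $A,A'$ be spread of order $n$ with footprints $F,F'$. In order
$n$ there are a spread matrix with footprint $F\times S\times F'$ and a desired
matrix with support $S\times F\times S$.
\item[(3)] Let $M'$ be desired of order $n'$ with support $S'$, where $n$ and
$n'$ are even. There is a desired matrix of order $nn'/2$ with support
$S\times[2]\times S'$.
\item[(4)] If $S=[x]\times S'$, there is a desired matrix of order $nx$ with
support $S'$.
\end{itemize}
\end{lemma}

\begin{proof}
In each product below, the factors are written in disjoint sets of variables.

(1) Take $A\,(I\otimes MD)$ with $D=\diag(z^t)_{t\in Q}$. Each term of $A$
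produces exactly one term for each point of $S\times Q$.

(2) Take $AMA'$ and $MAM$. In the first, a term of $A$, a point of $S$ and a
term of $A'$ produce exactly one term. In the second, a term of $A$ and two
points of $S$ produce exactly one term in every entry.

(3) Index rows and columns by $(v,\delta,v')\in[n/2]\times[2]\times[n'/2]$, and
take $(M\otimes I_{n'/2})\diag(z^\delta)(I_{n/2}\otimes M')$. Every entry has
the form $f_0f_0'+zf_1f_1'$, where $f_0,f_1$ are entries of $M$ and $f'_0,f'_1$
are entries of $M'$.

(4) Substitute the cyclic permutation matrix of order $x$ for the first
variable. Its inverse is its transpose, so the PU property is kept. Its powers
with exponents in $[x]$ cover every position exactly once.
\end{proof}

Using $H_2$ in (1) or (3), we can attach a cube to any footprint or support of
even order without changing the order.

\subsection{A Binary CCC of Size 18}

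\begin{lemma}\label{eighteen}
There is a binary CCC of size $18$ and length $2$. For all $t\ge1$ and $i\ge0$
there is a desired matrix of order $2^t9^i$ whose support is a cube.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_4$ be the linear forms $x,\,y,\,x+y,\,x-y$ on $\Z_3^2$.
Let $E_k$ be the matrix indexed by $\Z_3^2$ whose $(v,v')$ entry is $-1$ if
$\ell_k(v-v')=0$, and $1$ otherwise. Put
\[
M(z)=\begin{bmatrix}E_1+zE_2&E_3-zE_4\\E_3-zE_4&E_1+zE_2\end{bmatrix}.
\]
The characters of $\Z_3^2$ diagonalize all the $E_k$. At a nontrivial character,
one $E_k$ has eigenvalue $-6$ and the others have eigenvalue $0$. At the trivial
character all four eigenvalues are $3$, and $M$ becomes
$3\left[\begin{smallmatrix}1+z&1-z\\1-z&1+z\end{smallmatrix}\right]$.
In every case the resulting $2\times2$ matrix is PU of weight $36$. Hence
$MM^*=36I$. The second assertion follows by applying Lemma \ref{basic}(3)
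repeatedly to $M$, $H_2$ and $H_4$.
\end{proof}

\subsection{Known Results}

Besides the prime number theorem, the proof uses two published results.
\begin{itemize}
\item[(W)] For every odd prime $r$ there are weighing matrices of weight $r^2$
and of orders $r^2+1$ \cite{Paley} and $r^2+r+1$ \cite{WW}.
\item[(S)] Every sufficiently large integer $x$ is a sum of three positive
integers whose prime factors are all at most
$\exp(3\sqrt{\log x\log\log x})$ \cite{BS}. (See \cite{Sarkozy} for a smaller
constant.)
\end{itemize}

\section{Realizable Sets}

In this section $u$ is a fixed power of $9$, possibly $1$. A \emph{padding} is a
box $[2]^s\times[u]^r$. A \emph{standard order} is a number $2^tu^i$ with
$t,i\ge1$.

\begin{definition}
Let $2u\mid n$. A finite set $R\subset\Z^d$ is \emph{$n$-realizable} if, for
some padding $J$, the set $R\times J$ is the footprint of a spread matrix of
order $n$.
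\end{definition}

Lemma \ref{basic}(1), used with $H_2$, adds a side $2$ to the padding. Used with
the matrix of order $2u$ from Lemma \ref{eighteen}, it adds a side $u$ and a
cube. So finitely many realizable sets can always be given the same padding.

\subsection{Unions and Products}

\begin{lemma}\label{rules}
\begin{itemize}
\item[(1)] If disjoint sets $R_i$ are $n_i$-realizable and the ratios
$|R_i|/n_i$ are equal, then their union is $(\sum n_i)$-realizable.
\item[(2)] An $n$-realizable set is $2n$-realizable and $un$-realizable.
\end{itemize}
Now let $n$ be a standard order, and let $R$ and $R'$ be $n$-realizable.
\begin{itemize}
\item[(3)] $R\times R'$ is $n$-realizable.
\item[(4)] If $R,R'\subset\Z^d$, there are a padding $J$ and a PU matrix with
four blocks of order $n^2$ whose sets of exponents are
\[
\begin{bmatrix}R\times J&R'\times J\\(-R')\times J&(-R)\times J\end{bmatrix}.
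\]
Within a block, every exponent occurs once and has coefficient $\pm1$.
\item[(5)] If $R,R'\subset\Z^d$ are disjoint and $R\cup R'$ is invariant under a
reflection, then $R\cup R'$ is $2n^2$-realizable.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), choose a common padding and take the direct sum. For (2), take the
direct sum of $2$ or $u$ copies translated along a new coordinate. Part (3)
follows from Lemma \ref{basic}(2) and Lemma \ref{eighteen}.

For (4), let $A,A'$ have footprints $R\times J_0$ and $R'\times J_0$. The matrix
\begin{equation}\label{array}
\begin{bmatrix}A\otimes I&I\otimes A'\\-I\otimes A'^*&A^*\otimes I\end{bmatrix}
\end{equation}
is PU, because $A\otimes I$ commutes with $I\otimes A'$. Since $n$ is standard,
there is a bijection $\lambda$ from $\Z_n$ to a padding $J_1$. In both block
rows, multiply row $(i,k)\in\Z_n^2$ by $y^{\lambda(i+k)}$, where $y$ is a vector
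of new variables. A term in row $i$ of $A$ occurs in $A\otimes I$ once for each
$k$, so it is now paired once with each point of $J_1$. The other three blocks
behave in the same way. Finally, multiply the second block row by the monomial
that translates $-J_0$ to $J_0$, and put $J=J_0\times J_1$.

For (5), let the reflection be $x\mapsto c-x$. Multiply the second block row in
(4) by $z^c$ and by a new variable. The result is spread with footprint
$(R\cup R')\times J\times[2]$.
\end{proof}

\subsection{Boxes and the Filling Lemma}

\begin{lemma}\label{boxes}
For $X\ge2$ there is a power of two $\beta(X)=X^{o(1)}$, independent of $u$,
such that every box with sides at most $X$, of any dimension, is
$u\beta(X)$-realizable.
\end{lemma}

\begin{proof}
It suffices to treat $u=1$ and then take $u$ translated copies. The matrix
$\diag(1,z)$ has footprint $[2]$. Attaching cubes and merging sides shows that
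every $[2^i]$ is $2$-realizable. By Lemma \ref{rules}(2),(5) and induction on
$k$, an interval made of at most $2^k$ such intervals is
$2^{2^{k+1}-1}$-realizable. The binary expansion of $x$ therefore realizes $[x]$
in a power-of-two order at most $(2x)^4$.

If all prime factors of $x$ are at most $y$, then Lemma \ref{rules}(3) and
merging give an order at most $(2y)^4$. For a sum of three such integers, two
uses of Lemma \ref{rules}(5) give an order at most $8(2y)^{16}$. By (S), all
intervals of length at most $X$ are thus realizable in a common power-of-two
order $X^{o(1)}$. Lemma \ref{rules}(3) extends this to boxes.
\end{proof}

\begin{lemma}\label{fill}
Fix a constant $c$. There is a standard order $B_0=(u\beta(X))^{O(1)}$ such that
the following holds for every standard order $B$ divisible by $B_0$. Let $\iota$
be a reflection of $\Z^2$ or $\Z^3$, and let $R=R^+\sqcup\iota R^+$. Suppose
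that $R^+$ is a disjoint union of at most $c$ boxes with sides at most $X$ and
of $k\ge0$ further sets $P_1,\dots,P_k$, each $u\beta(X)$-realizable.
\begin{itemize}
\item[(1)] If $k\le1$, then $R$ is $B$-realizable.
\item[(2)] If $|R|=ne$ for positive integers $n,e$ with $B\mid n$, $n\ge kB$ and
$2|P_i|\le Be$ for all $i$, then $R$ is $n$-realizable.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For each part $P$ of $R^+$, the set $P\cup\iota P$ is
$2u\beta(X)$-realizable by Lemmas \ref{boxes} and \ref{rules}(1). Every union of
these sets is $\iota$-invariant, so Lemma \ref{rules}(2),(5) joins them one at a
time. The number of steps is bounded. Choose $B_0$ so that (1) holds even with
$c+10$ in place of $c$.

(2) List the points of the boxes, one box after another and each in
lexicographic order. A run of consecutive points of this list is a disjoint
union of at most $c+10$ boxes. By the hypotheses, $R^+$ can be partitioned into
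$n/B$ sets of size $Be/2$, each consisting of at most one $P_i$ and one run.
Each of these sets, together with its reflection, is $B$-realizable by (1). Now
apply Lemma \ref{rules}(1).
\end{proof}

\section{PU Matrices with a Prescribed Prime in the Weight}

The orders produced by \eqref{array} are multiples of $4$. In this section we
obtain an arbitrary prime side in an order congruent to $2$ modulo $4$.

\subsection{Two Lemmas}

\begin{lemma}\label{squares}
Let $p$ be a sufficiently large prime and $Y=\lceil\exp\sqrt{\log p}\,\rceil$.
There are $k=O(\sqrt{\log p})$ and integers $\alpha_0,\alpha_1,\alpha_2<p^2/4$,
each a product of exactly $k$ primes from $(Y,2Y]$, such that
$p\mid\alpha_0^2+\alpha_1^2+\alpha_2^2$.
\end{lemma}

\begin{proof}
Let $h$ be the largest integer with $(2Y)^h<p/2$, so $h\le\sqrt{\log p}$. The
number of products of $h$ primes from $(Y,2Y]$ is at least
\[
\frac1{h!}\Big(\frac{Y}{2\log Y}\Big)^h\ge\frac{p}{4Y(4h\log Y)^h}>p^{5/6}.
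\]
These products are less than $p/2$, so their squares are distinct modulo $p$.
Let $T\subset\Z_p$ be the set of these squares. For $\xi\ne0$ in $\Z_p$, the
Cauchy--Schwarz inequality and Parseval's identity give the standard bound
$|\sum_{t,t'\in T}\exp(2\pi i\xi tt'/p)|\le\sqrt p\,|T|$. Hence the equation
$t_1t_2+t_3t_4+t_5t_6=0$ has at least $|T|^6/p-p^{3/2}|T|^3>0$ solutions in
$T^6$. Take $k=2h$.
\end{proof}

\begin{definition}
A \emph{cascade} of order $u$ is a product $D_0W_1D_1\cdots W_sD_s$ with the
following properties. The $W_i$ are weighing matrices of order $u$, and
$D_i=\diag(z_i^{\delta_i(v)})_{v\in[u]}$ for distinct variables $z_i$. The map
$\delta_0$ is injective, and for $i\ge1$ the map $\delta_i$ is injective on the
nonzero positions of each row of $W_i$.

A \emph{$u$-piece} is a box, or the product of a box and the footprint of a
spread matrix of order $u$.
\end{definition}

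\begin{lemma}\label{cascade}
A cascade of order $u$ is spread. If $\Lambda_i$ is an interval containing the
values of $\delta_i$, then the complement of its footprint in
$\Lambda_0\times\dots\times\Lambda_s$ is a disjoint union of at most
$\sum|\Lambda_i|$ $u$-pieces.
\end{lemma}

\begin{proof}
The terms correspond to the paths $v_0,\dots,v_s$ with $W_i(v_{i-1},v_i)\ne0$.
The exponent $(\delta_0(v_0),\dots,\delta_s(v_s))$ determines the path one step
at a time, so the matrix is spread.

Classify the points outside the footprint by the first coordinate $i$ at which
they fail to follow a path. The points with $i=0$ form at most $|\Lambda_0|$
boxes. Let $i\ge1$, and let $W_i$ have weight $w_i$. On the nonzero positions of
row $v$, the map $\delta_i$ misses exactly $|\Lambda_i|-w_i$ values of
$\Lambda_i$. Call them $\mu_1(v),\mu_2(v),\dots$. The points that fail at $i$ by
taking the $j$th missing value form the set
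$T\times\Lambda_{i+1}\times\dots\times\Lambda_s$, where $T$ is the footprint of
the spread matrix $D_0W_1\cdots D_{i-1}\diag(z_i^{\mu_j(v)})$.
\end{proof}

A variable that does not occur in a cascade can be included in it by appending a
step with $W_i=I$ and $\delta_i=0$.

\subsection{Construction from Three Squares}

\begin{theorem}\label{gadget}
For every odd prime $p$ there are a power $u$ of $9$, a spread matrix $Z$ with
order $n_Z$, weight $e$ and footprint $F$, and a box $\Lambda\supset F$, such
that
\begin{itemize}
\item[(1)] $n_Z\equiv2\pmod4$, $\ u\mid n_Z$, $\ p\mid e$ and $e\le p^{40}$;
\item[(2)] $F=-F$ and $\Lambda=-\Lambda$;
\item[(3)] $\Lambda\setminus F$ is a disjoint union of $k_Z$ $u$-pieces;
\item[(4)] $u$, $n_Z$, $k_Z$, $|\Lambda|/e$ and the sides of $\Lambda$ are all
$p^{o(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
For any fixed finite set of primes, condition (4) is automatic. For these
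primes, take $W$ of order $p^2+p+1$ and weight $p^2$ from (W), and put
$Z=D\left[\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right]D^*$, where $D$
is a diagonal matrix of independent variables. Take $u=1$ and
$\Lambda=\{0,\pm1\}^{n_Z}$, with single points as pieces.

Now let $p$ be large. Take $Y,k,\alpha_c$ from Lemma \ref{squares}, with
$c\in\Z_3$, and put $y_c=\alpha_c^2$ and $\sigma=y_0+y_1+y_2$.

\medskip
\emph{Step 1: commuting matrices of odd order.}
Let $d=7Y^2$, and let $n_0$ be the power of $9$ in $[d^2,9d^2)$. For a prime
$r\in(Y,2Y]$, the two orders in (W) are coprime and at most $d$, so $n_0$ is a
nonnegative integer combination of them. Hence there is a block diagonal
weighing matrix $W_r$ of order $n_0$ and weight $r^2$ whose blocks have order at
most $d$. Put $\Delta(x)=\diag(x^{v\bmod d})_{v\in[n_0]}$. Its exponents are
distinct within each block. If $\alpha_c=r_1\cdots r_k$, then
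\[
W_{r_1}\Delta(x_1)W_{r_2}\cdots\Delta(x_{k-1})W_{r_k}
\]
is PU of weight $y_c$. We call it a \emph{word}.

Let $u=n_0^{15}$. Take five disjoint groups of $k-1$ variables, numbered $0$ to
$4$, and put $m=5(k-1)$. Place the following fifteen words on the fifteen
Kronecker factors, one on each:
\[
\begin{array}{c|ccccc}
\text{word }(c=0,1,2)&K_c&A_c&A'_c&L_c&L'_c\\\hline
\text{weight}&y_c&y_{c+1}&y_{c+2}&y_c&y_c\\
\text{group of variables}&c&c&c&3&4
\end{array}
\]
Multiply each word by a new variable of its own, called a \emph{label}. The
resulting matrices of order $u$ and their adjoints all commute.

\medskip
\emph{Step 2: a matrix of weight divisible by $p$.}
Put
\[
U_c=\begin{bmatrix}A_c&A'_c\\-A_c'^*&A_c^*\end{bmatrix},\qquad
U=\begin{bmatrix}U_0\\U_1\\U_2\end{bmatrix},\qquad C=UU^*-\sigma I .
\]
The matrix $U_c$ is PU of weight $\sigma-y_c$. Hence $U^*U=2\sigma I$ and
$CC^*=\sigma^2I$. The diagonal blocks of $C$ are $-y_cI$, and the other blocks
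are $U_cU_{c'}^*$. To remove the large coefficients $y_c$, define
\[
V=\diag_c\big(y_c^{-1}L_cK_c\big)\cdot C\cdot
\diag_c\Big(L'_c\prod_{c'\ne c}K_{c'}^*\Big),
\]
where each diagonal entry acts on both halves of block $c$. The two outer
factors have weights $1$ and $y_0y_1y_2$. So $V$ is PU of order $6u$ and weight
$\sigma^2y_0y_1y_2$. Since $K_cK_c^*=y_cI$, for $\{c,c',c''\}=\Z_3$ we have
\[
V_{cc}=-I_2\otimes L_cL'_cK_cK_{c'}^*K_{c''}^*,\qquad
V_{cc'}=L_cL'_{c'}K_{c''}^*\,U_cU_{c'}^* .
\]
Call a signed product of five words or adjoints of words, one from each group of
variables, a \emph{string}. Each of the $36$ blocks of order $u$ in $V$ is a sum
of at most two strings. Two strings in the same block consist of different
words, so they carry different monomials in the labels.

\medskip
\emph{Step 3: a symmetric footprint.}
Take variables $z_i$ indexed by $\Z_{2m+1}$. For $i\in\Z_{2m+1}$, let $V_i$ be a
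copy of $V$ with its own labels and with $z_{im+1},\dots,z_{im+m}$ as its other
$m$ variables. Then $V_i$ and $V_{i+1}$ have no variable in common.

Choose $\chi:\Z_{2m+1}\to\{1,2,3\}$ with $\chi(i)\ne\chi(i+1)$ for all $i$. Take
four more variables $s_0,\dots,s_3$, and put $E(s)=\diag(s^v)_{v\in[u]}$. For
each $\rho\in[6]$, multiply block row $\rho$ of $V_i$ on the left by
$t_{i,\rho}E(s_{\chi(i)})$, and keep the name $V_i$. Let $\Pi_i$ be the
$6\times6$ block matrix with $t'_{i,\rho}E(s_0)$ in position $(\rho,\rho+3)$ for
$\rho\in[3]$, and zeros elsewhere. The $t_{i,\rho}$ and $t'_{i,\rho}$ are new
labels, so there are $24(2m+1)$ labels in all. Define $Z$ by
\[
Z_{i,i+1}=V_i\Pi_iV_{i+1}^*,\qquad Z_{i+1,i}=V_{i+1}\Pi_i^*V_i^*,
\]
with all other blocks zero. Then $Z=(\bigoplus V_i)\,\Pi\,(\bigoplus V_i)^*$,
where $\Pi$ has exactly one nonzero entry, a monomial, in each row and column.
So $Z$ is PU, with
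\[
n_Z=6(2m+1)u,\qquad e=(\sigma^2y_0y_1y_2)^2 .
\]
This gives (1), since $p\mid\sigma$ and $\sigma<p^4$. Moreover $Z^*=Z$, so the
set $F$ of exponents of $Z$ satisfies $F=-F$.

\medskip
\emph{Step 4: the complement of the footprint.}
Expand each block of order $u$ in $Z$ into summands. Apart from labels, a
summand has the form
\begin{equation}\label{summand}
E(s_{\chi(i)})\,S\,E(s_0)^{\pm1}\,S'^*\,E(s_{\chi(i')})^{-1},\qquad i'=i\pm1,
\end{equation}
where $S$ and $S'$ are strings of $V_i$ and $V_{i'}$. Different summands of $Z$
carry different label monomials. Indeed, the labels $t$ determine the block, the
label $t'$ determines the entry of $\Pi$ that is used, and the labels of the
words then determine $S$ and $S'$.

Each matrix \eqref{summand} is, up to sign, a cascade. The five words of a
string act on different Kronecker factors. So their five last weighing matrices
can be moved to the end of the string, where they form one weighing matrix. This
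matrix is followed by a factor $E^{\pm1}$, whose exponents are distinct. Every
other weighing matrix comes from some $W_r$ or $W_r^T$, and is followed by
$\Delta^{\pm1}$ on the same factor. All the variables involved are distinct by
Step 3.

By Lemma \ref{cascade}, it follows that $Z$ is spread. Its footprint lies in
\[
\Lambda=\{0,\pm1\}^{24(2m+1)}\times\{-u,\dots,u\}^4\times\{-d,\dots,d\}^{2m+1}.
\]
Fix the exponents of the labels. The corresponding slice of $\Lambda$ is a box,
which either misses $F$ or meets it in the footprint of one cascade. So
Lemma \ref{cascade} gives (3), with $k_Z\le2^{O(k)}(u+d)$.

Both $k$ and $\log u$ are $O(\sqrt{\log p})$. Also $e\ge Y^{20k}$, while
$2m+1<10k$ and $2d+1\le21Y^2$. Hence $|\Lambda|/e\le2^{O(k)}u^4$, and (4)
follows.
\end{proof}

\subsection{Completion to a Box}

\begin{theorem}\label{prime}
For every prime $p$ there is a spread matrix of order $2\cdot9^\kappa=p^{o(1)}$
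whose footprint is $[p]\times\Gamma$, where $\Gamma$ is a box with sides at most
$p^{O(1)}$.
\end{theorem}

\begin{proof}
For $p=2$ take $\diag(1,z)$. For odd $p$ apply Theorem \ref{gadget}, and use
Section 3 with the value of $u$ that it provides.

We have $|\Lambda|\ge n_Ze>p$. Merge as many initial sides of $\Lambda$ as
possible into one side $\lambda\le p$. Then $\lambda$ is odd, and $p/\lambda$ is
less than a side of $\Lambda$. Merge the remaining sides of $\Lambda\times[2]$
into the even side $\lambda'=2|\Lambda|/\lambda$. This identifies
$\Lambda\times[2]$ with a $\lambda\times\lambda'$ rectangle. Its subset
$F\times[2]$ is $n_Z$-realizable and has $2en_Z$ points.

Let $X=C_1p^{41}$, where $C_1$ is a large absolute constant. Take $B$ as in
Lemma \ref{fill} with $B\ge|\Lambda|/e$ and $B=X^{o(1)}$. Let $n$ be the least
number of the form $2\cdot9^\kappa$ that is divisible by the odd part of $B$ and
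satisfies
\begin{equation}\label{large}
n\ge B^2(k_Z+n_Z)+B\cdot\frac p\lambda\cdot\frac{|\Lambda|}e .
\end{equation}
Then $n=X^{o(1)}$. So, if $C_1$ is large enough, the even integer $h=2en/p$ and
all sides of $\Lambda$ are at most $X$. Since $n_Z\equiv2\pmod4$, the number
$\gcd(n_Z,B)$ divides $n$. We can therefore choose $j$ with $1\le j\le B$ and
$jn_Z\equiv n\pmod B$.

Stack $j$ copies of the rectangle into a $\lambda\times j\lambda'$ rectangle. By
\eqref{large}, $j\lambda'\le h$. As $p,\lambda$ are odd and $h,j\lambda'$ are
even, the stack can be placed concentrically in $[p]\times[h]$. Let $R$ be the
complement in $[p]\times[h]$ of the $j$ copies of $F\times[2]$. Then
\[
|R|=2en',\qquad n'=n-jn_Z,\qquad B\mid n',\qquad n'\ge jk_ZB .
\]
The central reflection $\iota$ of $[p]\times[h]$ acts on the stack
$\Lambda\times[2]\times[j]$ by $(x,\delta,i)\mapsto(-x,1-\delta,j-1-i)$. Since
$F=-F$, we have $R=R^+\sqcup\iota R^+$, where $R^+$ consists of
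$(\Lambda\setminus F)\times\{0\}\times[j]$ and the upper half of the frame
around the stack.

That half frame is a union of at most three rectangles. The rest of $R^+$
consists of $jk_Z$ injective affine images of $u$-pieces. Each of them has at
most $|\Lambda|\le Be$ points. Each is $u\beta(X)$-realizable by
Lemmas \ref{boxes} and \ref{rules}(3), because a footprint of order $u$ is
realized in order $u\beta(X)$ by translated copies along a cube.

Lemma \ref{fill}(2), with $2e$ in place of $e$, shows that $R$ is
$n'$-realizable. By Lemma \ref{rules}(1), $[p]\times[h]$ is $n$-realizable. Let
$\Gamma$ be the product of $[h]$ and the padding.
\end{proof}

\begin{corollary}\label{oddboxes}
There is an absolute constant $C_2\ge2$ with the following property. For every
$N\ge2$ there is $\nu=2\cdot9^\kappa=N^{o(1)}$ such that, for every box $Q$ with
sides at most $N$, some spread matrix of order $\nu$ has footprint
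$Q\times\Gamma$, where $\Gamma$ is a box with sides at most $N^{C_2}$.
\end{corollary}

\begin{proof}
A direct sum of nine translated copies multiplies the order by $9$ and adds a
side $9$. So the matrices of Theorem \ref{prime}, for all $p\le N$, can be given
one order $\nu=N^{o(1)}$. Take one of them for each prime factor of each side of
$Q$, counted with multiplicity. Combine them by Lemma \ref{basic}(2) and
Lemma \ref{eighteen}, and merge the prime sides into the sides of $Q$.
\end{proof}

\section{CCCs of Every Sufficiently Large Even Size}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
There is an absolute constant $N_0$ such that a binary CCC of size $N$ exists
for every even $N\ge N_0$. Consequently, a $q$-ary CCC of each such size exists
for every even $q$. If $q\ge2$ is a power of $2$ and $N\ge N_0$, then a $q$-ary
CCC of size $N$ exists if and only if $N$ is even.
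\end{theorem}

The second assertion holds because $\pm1$ are $q$th roots of unity. For the
necessity in the third, take two CSSs of a code of length $L$. Their
cross-correlation at shift $L-1$ is a vanishing sum of $N$ powers of a primitive
$q$th root of unity $\omega$. When $q$ is a power of $2$ we have
$\Z[\omega]/(1-\omega)=\Z_2$, so $N$ is even. It remains to prove the first
assertion.

\subsection{The Proof of the Main Theorem}

We split the rows and columns into two classes of sizes $a$ and $b$. We build a
PU matrix whose four blocks fill four boxes, and then multiply it on both sides
by matrices that mix each class.

Let $N$ be large and even, and take $\nu$ from Corollary \ref{oddboxes}. Use
Section 3 with $u=1$ and $X=N^{C_2}$. Let $B=N^{o(1)}$ be a power of two as in
Lemma \ref{fill}, for a sufficiently large absolute constant $c$, with
$B\ge\beta(X)$. Since $\gcd(\nu,B)=2$, we can write
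\[
N=a+b,\qquad\nu\mid a,\qquad B\mid b,\qquad|a-N/2|\le\nu B .
\]
Choose $j$ with $1\le j\le B$ and $j\nu\equiv a\pmod B$. Let $h$ be the least
even integer with $h^2\ge N$, and put $e=Nh^2$, $n_1=a$ and $n_2=b$.

\medskip
\emph{Step 1: dividing four boxes.}
For $r,s\in\{1,2\}$, let $\Omega_{rs}$ be a translate of
$[n_r]\times[n_s]\times[h^2]$. Let $Q$ be a translate of
$[j\nu h]\times[h]\times[N]$, so that $|Q|=j\nu e$. All these sides are even, so
we can center the five boxes at $(\frac12,\frac12,\frac12)$. Let $\iota$ be the
reflection in this point.

For large $N$, the intersection $\Omega_0$ of the four $\Omega_{rs}$ contains
$Q$, and $|\Omega_0\setminus Q|\ge Ne/5>B^2e$. Choose $\iota$-invariant sets
$P,P'\subset\Omega_0\setminus Q$, not necessarily disjoint, with
\[
|P'|\equiv abh^2\pmod{Be},\qquad0<|P'|\le Be,\qquad|P|=B^2e-|P'| .
\]
Both sizes are even. We take each set to be a run in the upper half of
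$\Omega_0\setminus Q$, as in the proof of Lemma \ref{fill}, together with its
reflection. Then $P$ and $P'$ are unions of boundedly many boxes. The number
$f=(abh^2-|P'|)/e$ is a multiple of $B$, and
\begin{align*}
|\Omega_{12}\setminus P'|=|\Omega_{21}\setminus P'|&=fe,\\
|\Omega_{22}\setminus P|&=(b-f-B^2)e,\\
|\Omega_{11}\setminus(P\cup Q)|&=(a-f-B^2-j\nu)e .
\end{align*}
These four sets are $\iota$-invariant unions of boundedly many boxes, and their
sizes are multiples of $Be$.

\medskip
\emph{Step 2: the middle matrix.}
We use the following PU matrices.
\begin{itemize}
\item[(i)] By Lemma \ref{fill}(2), each of the four sets $R$ just listed is
realized by a spread matrix of order $|R|/e$.
\item[(ii)] By Lemma \ref{fill}(1), $P$ and $P'$ are $B$-realizable. Apply
Lemma \ref{rules}(4) and multiply the second block row by $z_1z_2z_3$. This
gives a matrix $G$ with four blocks of order $B^2$. Up to padding, its diagonal
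blocks have exponent set $P$ and its other blocks have exponent set $P'$.
\item[(iii)] Apply Corollary \ref{oddboxes} to $[\nu h]\times[h]\times[N]$ and
take $j$ translated copies. This gives a spread matrix of order $j\nu$ with
footprint $Q\times\Gamma$, where $\Gamma$ is a box with sides at most $X$.
\end{itemize}
By Lemmas \ref{boxes} and \ref{basic}(2), there is a desired matrix of order $B$
whose support is the product of $\Gamma$ and a cube. Use it as in
Lemma \ref{basic}(1) to attach $\Gamma$ to the matrices in (i) and (ii). For $G$
the operation acts on each block separately. Then attach cubes until all six
matrices have the same cube $J$. They now all have weight $e|\Gamma||J|$, so
their direct sum $T$ is PU.

Give class $r$ to the rows and class $s$ to the columns of the matrix in (i)
that belongs to $\Omega_{rs}$. Give class $1$ to the rows and columns of (iii).
Give classes $1$ and $2$ to the two block rows of $G$, and likewise to its two
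block columns. By the sizes in Step 1, $T$ has exactly $n_r$ rows and $n_r$
columns of class $r$. In its block $T_{rs}$, each exponent in
$\Omega_{rs}\times\Gamma\times J$ occurs exactly once, with coefficient $\pm1$,
and no other exponent occurs.

Finally, multiply the rows of each class by a power of $z_1$, the columns of
each class by a power of $z_2$, and the whole matrix by a power of $z_3$. In
this way we may assume that $\Omega_{rs}=[n_r]\times[n_s]\times[h^2]$.

\medskip
\emph{Step 3: mixing the two classes.}
Apply Corollary \ref{oddboxes} to $[a/\nu]\times[b]$, and let $\Gamma'$ be the
resulting box. Lemma \ref{eighteen} and Lemma \ref{basic}(2),(4) give a desired
matrix $M_1$ of order $a$ with support $[b]\times\Gamma'\times J'$, where $J'$
is a cube. By Lemma \ref{boxes}, the box $[b/B]\times[a]\times\Gamma'$ is
$B$-realizable. The same lemmas therefore give a desired matrix $M_2$ of order
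$b$ with support $[a]\times\Gamma'\times J'$. Here we have enlarged one of the
two cubes to make them equal.

Both matrices have weight $ab|\Gamma'||J'|$. So
\[
M(z,\xi)=M_1(z^a,\xi)\oplus M_2(z^b,\xi)
\]
is PU, where $\xi$ denotes the variables of $\Gamma'\times J'$. With disjoint
new vectors of variables $\xi$ and $\xi'$, form the PU matrix
\[
K=M(z_1,\xi)\cdot T\cdot M(z_2,\xi').
\]
Consider an entry of $K$ whose row has class $r$ and whose column has class $s$.
It receives one term for each choice of a term of $T_{rs}$, a point of the
support of $M_r$, and a point of the support of $M_s$. We have
\[
[a]+a\cdot[b]=[b]+b\cdot[a]=[ab],
\]
and in both sums the representation is unique. So these terms have distinct
exponents, which fill the box
\[
[ab]\times[ab]\times[h^2]\times\Gamma\times J\times(\Gamma'\times J')^2 .
\]
This box does not depend on the entry. Thus $K$ is a desired matrix of order $N$
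whose support is a box. Merging its sides gives a binary CCC of size $N$.
\hfill$\square$

\subsection{Seed PU Matrices without Hadamard Matrices}

The construction \eqref{seed} now extends to all the sizes in
Theorem \ref{main}.

\begin{corollary}\label{cor-seed}
Let $q$ and $N\ge N_0$ be even. Let $h_{i,j}:[L]\to\Z_2$ be the sequences of a
binary CCC of size $N$. For $m\ge1$ and arbitrary functions
$\phi_k:[N]\to\Z_q$, define arrays on $[N]^m\times[L]^{m+1}$ by
\[
f_{i,j}(y,t)=\frac q2\sum_{k=0}^{m}h_{y_{k-1},y_k}(t_k)
+\sum_{k=0}^{m-1}\phi_k(y_k),\qquad y_{-1}=i,\quad y_m=j .
\]
Merging the coordinates in any order gives a $q$-ary CCC of size $N$ and length
$N^mL^{m+1}$.
\end{corollary}

\begin{proof}
Let $K(x)$ be the desired matrix of the given code, and put
$D_k=\diag(\omega^{\phi_k(y)}z_k^y)_{y\in[N]}$. The generating matrix of the
arrays $\omega^{f_{i,j}}$ is $K(x_0)D_0K(x_1)\cdots D_{m-1}K(x_m)$. Every factor
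is PU, where the adjoint now also conjugates the coefficients.
\end{proof}

\section{Concluding Remarks}

For large sizes, the existence of a binary CCC depends only on the parity of the
size, and no Hadamard matrix of that order is needed. Three questions remain
open.
\begin{itemize}
\item[(1)] Does a binary CCC exist for \emph{every} even $N$? The proof needs
room for auxiliary blocks of order $N^{o(1)}$, so it says nothing about sizes
such as $6$, $10$ and $14$.
\item[(2)] Which large odd sizes occur when $q$ has an odd prime factor, and
which sizes occur for odd $q$? Steps 2 and 3 in the proof of
Theorem \ref{gadget} need an even order, and the array \eqref{array} needs the
sign $-1$.
\item[(3)] How short can the codes be? If $N=2p$ for a prime $p\equiv3\pmod4$,
then the length of a binary CCC is a multiple of $p$. The lengths obtained here
are far larger.
\end{itemize}

\end{document}
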